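\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[trm]{Remark}

\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\DD{\mathfrak{D}}
\def\PP{\mathbb{P}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\age}{age}

\begin{document}
\title{The birational geometry of $\rr'_{10,2}$ and a divisor\\ on the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space $\cR'_{10,2}$ of double covers of genus $10$ curves with two labelled branch points has non-negative Kodaira dimension. The proof uses a new divisor on the universal Jacobian, where the quadrics through a paracanonical curve satisfy a quadratic relation. Its equation is a theta function of order four, which is a square to second order along the $K3$ divisor. A residue measuring its failure to be a square gives a pluricanonical form.
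\end{abstract}

\section{Introduction}

Mumford showed in \cite{Mum} that double covers of curves give principally polarized Prym varieties when they are \'etale or have two branch points. A basic question about the corresponding moduli spaces $\cR_g$ and $\cR_{g,2}$ is the genus in which they stop being uniruled. The space $\cR_g$ is uniruled for $g\leq 9$ (see \cite{FV} and the references therein) and of general type for $g\geq 13$ (cf. \cite{FL}, \cite{Bru}, \cite{FJP} and \cite{Far26}). Bud proved in \cite{Bud} that $\cR_{g,2}$ is uniruled for $3\leq g\leq 6$, has non-negative Kodaira dimension for $g=13$ and is of general type for $g\geq 16$. Rational and unirational parametrizations in low genus were found in \cite{LKV}.

We study the version with labelled branch points, which appears in \cite[Proposition 2.5]{Bud}:
\[ \cR'_{g,2}=\left\{[C,x,y,\varepsilon] \ | \ [C,x,y]\in\cM_{g,2},\ \varepsilon^{\otimes 2}\cong\OO_C(-x-y)\right\}. \]
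It is a double cover of $\cR_{g,2}$, so by \cite{Bud} it is not uniruled for $g=13$ and $g\geq16$. We are not aware of a published result of this kind in lower genus. Our main result is:

\begin{trm}\label{main}
The moduli space $\cR'_{10,2}$ has non-negative Kodaira dimension. In particular, it is not uniruled.
\end{trm}

The proof starts from a divisor on the universal Jacobian $\cJ$ of genus $10$. For general $[C,\eta]\in\cJ$, the bundle $\omega_C\otimes\eta$ embeds $C$ in $\PP^8$, and the image lies on $18$ quadrics. The class $\theta$ below is the universal theta class, defined in Section 3.

\begin{trm}\label{divisor}
The pairs $[C,\eta]$ for which these $18$ quadrics satisfy a quadratic relation form a divisor. With its determinantal structure, its closure $\DD\subseteq\cJ$ has class
\[ [\DD]=20\lambda-3\delta+4\theta. \]
The divisor $\DD$ does not contain the locus $\cR_{10}$ of points of order two.
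\end{trm}

Let $\cK\subseteq\mm_{10}$ be the divisor of curves lying on $K3$ surfaces. By \cite{CU} and \cite{FP}, its class on the locus of irreducible curves is $7\lambda-\delta$. Over this locus, the restriction of $\DD$ to $\rr_{10}$ has class exactly $K_{\rr_{10}}+\cK$. One would like to subtract $\cK$, but it is not a component of $\DD$. The next result serves as a substitute.

\begin{trm}\label{square}
Let $s$ be a section of $\OO_{\cJ}(\DD)$ not vanishing identically over $\cK$, and let $k$ be a local equation of $\cK$. Near a general point of $\cK$ there is a holomorphic family $f$ of second order theta functions such that $s\equiv f^2 \pmod{k^2}$.
\end{trm}

For $[C,x,y,\varepsilon]\in\cR'_{10,2}$ we consider a suitable Abel curve in the Jacobian of $C$. A second order theta function restricts on it to a differential whose only pole is $x$, so its residue vanishes. This is the flex of the Kummer variety obtained from Fay's trisecants, see \cite{Fay} and \cite{Wel}. The section $s$ restricts to a quadratic differential $q$. The numerator of the residue of $\sqrt q$ is quadratic in $s$ and, by Theorem \ref{square}, divisible by $k^2$. This removes precisely the surplus copies of $\cK$. It remains to show that the residue is not identically zero, and to control the boundary and the singularities. For the singularities we rely on \cite[Section 5]{Bud}.

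The method falls short of deciding the Kodaira dimension of $\cR_{10}$ or of the unlabelled space $\cR_{10,2}$, see Remark \ref{limits}. We also do not know whether $\cR'_{10,2}$ is of general type.

Quadratic relations among quadrics go back to Mukai's work on curves of genus $7$ \cite{Muk}, and the cohomology of the square of the ideal of a curve was studied by Wahl \cite{Wah}. In Proposition \ref{vanishing} we use a duality on symmetric products due to Truong \cite{Tru}.

We work over $\mathbb C$. Divisor classes are taken on the moduli stacks, with rational coefficients unless we say otherwise.

\section{A partial compactification of the moduli space $\cR'_{10,2}$}

Let $\rr'_{10,2}$ be the compactification of \cite[Section 2]{Bud}. We view it as the normalization of $\mm_{10,2}$ in $\cR'_{10,2}$, and we write $\pi\colon\rr'_{10,2}\to\mm_{10,2}$ for the projection. It has degree $2^{20}$. Over $\Delta_0$ lie the divisors $\Delta_0'$ and $\Delta_0^{\mathrm{ram}}$, of degrees $2^{19}$ and $2^{18}$. The map $\pi$ is simply ramified along $\Delta_0^{\mathrm{ram}}$ and along no other divisor.

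Irreducible stable curves with at most one node, together with two smooth and possibly equal points $x,y$, form an open substack of $\mm_{10,2}$. We denote its preimage in $\rr'_{10,2}$ by $\Sigma$, and the divisor $\{x=y\}$ of $\Sigma$ by $\Delta$. The stack $\Sigma$ is smooth.

It is convenient to replace $\varepsilon$ by $\eta=\varepsilon(y)$. The fiber of $\Sigma$ over a smooth curve $C$ becomes
\[ \Sigma_C=\left\{(x,y,\eta)\in C\times C\times J(C) \ | \ \eta^{\otimes2}\cong\OO_C(y-x)\right\}. \]
This surface is irreducible, because the difference map $C\times C\to J(C)$ is surjective on fundamental groups. Along $\Delta_0^{\mathrm{ram}}$ the bundle $\eta$ lives on a quasistable curve and has degree $1$ on the exceptional component.

We write $\delta=\delta_0'+2\delta_0^{\mathrm{ram}}$, and $K_x,K_y$ for the classes of the cotangent lines to $C$ at $x$ and $y$. The formula for $K_{\mm_{10}}$ in \cite{HM} and the Riemann--Hurwitz formula give
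\begin{equation}\label{canonical}
K_\Sigma=13\lambda-2\delta+\delta_0^{\mathrm{ram}}+K_x+K_y.
\end{equation}

\section{Maps to the universal Jacobian}

Let $\cM$ be the stack of integral curves with planar singularities, of arithmetic genus $10$ and geometric genus at least $8$. It is a smooth Deligne--Mumford stack. Outside codimension two it consists of smooth and one-nodal curves, so its integral Picard group is $\mathbb Z\lambda\oplus\mathbb Z\delta$, see \cite{AC}. The worse singularities are allowed only for use in Section 5.

We let $\cJ\to\cM$ be the compactified Jacobian, parametrizing torsion-free sheaves of rank one and degree zero. Its fibers are integral and its total space is smooth \cite{FGS}. The sheaves that are not locally free form a locus of codimension two.

For a family $u\colon\cC\to B$ in $\cM$ and a family $\mathcal F$ of such sheaves, the line bundle
\[ \mathcal T=(\det u_*\omega_u)^{2}\otimes(\det Ru_*\mathcal F)^{-1}\otimes\big(\det Ru_*(\mathcal F\otimes\omega_u)\big)^{-1} \]
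is unchanged when $\mathcal F$ is twisted by a line bundle from $B$. It therefore descends to $\cJ$, and we put $\theta=\frac12c_1(\mathcal T)$. For a family of line bundles, Grothendieck--Riemann--Roch gives $\theta=-\frac12u_*c_1(\mathcal F)^2$. On the Jacobian of a smooth curve, $\mathcal T$ restricts to $\OO(2\Theta)$, where $\Theta$ is a symmetric theta divisor.

Pushing $\eta$ forward to the stable model defines a morphism $i\colon\Sigma\to\cJ$. On the quasistable family we have $\eta^{\otimes2}\cong\OO(y-x-\mathcal E)$ up to a twist from the base, where $\mathcal E$ is the exceptional divisor. Since $u_*(\mathcal E^2)=-2\delta_0^{\mathrm{ram}}$, we obtain
\begin{equation}\label{pulltheta}
i^*(4\theta)=\delta_0^{\mathrm{ram}}+\tfrac12(K_x+K_y)+\Delta.
\end{equation}
In the same way $4\theta$ pulls back to $\delta_0^{\mathrm{ram}}$ on the part of $\rr_{10}$ lying over irreducible curves with at most one node.

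Next, let $\cC^{\mathrm{sm}}\to\Sigma$ be the smooth locus of the universal stable curve. We consider the Abel map
\[ \beta\colon\cC^{\mathrm{sm}}\to\cJ,\qquad z\mapsto\eta(z-x). \]
On a smooth curve, the map $z\mapsto\zeta(z)$ with $\deg\zeta=-1$ pulls $\OO(2\Theta)$ back to $\omega_C\otimes\zeta^{-2}$. Hence on the smooth fibers
\begin{equation}\label{abel}
\beta^*\OO(2\Theta)\cong\omega_C(3x-y).
\end{equation}

\section{A divisor on the universal Jacobian}

For $[C,\eta]\in\cJ$ with $\eta$ a non-trivial line bundle, we write $L=\omega_C\otimes\eta$, $V=H^0(C,L)$ and $R_n=H^0(C,L^n)$. Let $\cU\subseteq\cJ$ be the open set on which $L$ is very ample, $L$ is normally generated and $H^1(\PP^8,\cI_C^2(4))=0$.

If $L$ is very ample and normally generated, then $\cI_C$ is $3$-regular. Thus $N_C^\vee(3)$ is globally generated, so $H^1(N_C^\vee(4))=0$ and $H^j(\cI_C^2(4))=0$ for $j\geq2$. The conormal bundle has rank $7$ and degree $-180$, which gives
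\begin{equation}\label{chi}
h^0(\cI_C^2(4))-h^1(\cI_C^2(4))=495-63-261=171.
\end{equation}
The space $I_2(C)$ of quadrics through $C$ has dimension $18$. Consequently
\[ \mu\colon\Sym^2I_2(C)\longrightarrow H^0(\PP^8,\cI_C^2(4)) \]
is a morphism between vector bundles of rank $171$ on $\cU$. We define $\DD$ as the closure in $\cJ$ of the zero scheme of $\det\mu$.

\begin{prop}\label{vanishing}
If $C$ is smooth of gonality $6$ and $\eta\notin C_4-C_4$, then $[C,\eta]\in\cU$.
\end{prop}

\begin{proof}
The bundle $L$ is very ample because $\eta\notin C_2-C_2$. It is normally generated by \cite[Theorem 1]{GL}, as the Clifford index of $C$ is at least $3$.

For $a\leq4$, let $M_a$ be the kernel of the surjection $V\otimes\OO_{C_a}\to L^{[a]}$. Let $\mathcal G$ be the kernel of $H^0(\omega_C)\otimes\OO_{C_5}\to\omega_C^{[5]}$. It is a vector bundle of rank $5$ and determinant $\omega_{C_5}^{-1}$. We put
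\[ T_a(\eta)=R\Gamma\Big(C_a,\omega_{C_a}\otimes\bigwedge\nolimits^5M_a\Big),\qquad F_a(\eta)=\bigwedge\nolimits^a\mathcal G\otimes\det L^{[5]}. \]
Under our hypotheses, \cite[Section 2.4 and Lemma 2.3]{Tru} provide exact triangles
\[ R\Gamma(C_5,F_a(\eta))\to T_a(\eta)\to T_{a-1}(\eta)[-1]\qquad(1\leq a\leq4), \]
and likewise for $\eta^{-1}$. The cohomology of $T_a$ lies in degrees $0,\ldots,a$. The triangle for $a=3$ gives $H^5(F_3(\eta^{-1}))=0$, so $H^0(F_2(\eta))=0$ by Serre duality. The triangle for $a=2$ then gives $H^0(T_2(\eta))=0$. Writing $N=\det L^{[2]}$, this is dual to
\[ H^2\Big(C_2,N\otimes\bigwedge\nolimits^2M_2\Big)=0. \]
We twist by $N$ the exact sequence
\[ 0\to\bigwedge\nolimits^2M_2\to\bigwedge\nolimits^2V\otimes\OO\to V\otimes L^{[2]}\to\Sym^2L^{[2]}\to0. \]
Since $H^1(N)=0$, we get a surjection
\begin{equation}\label{onto}
V\otimes H^0(N\otimes L^{[2]})\longrightarrow H^0(N\otimes\Sym^2L^{[2]}).
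\end{equation}

We describe it on $C\times C$, with points $(z,w)$. The pullback of $L^{[2]}$ is the subsheaf of $p_1^*L\,e_1\oplus p_2^*L\,e_2$ generated locally by $e_1+e_2$ and $(z-w)(e_1-e_2)$. The sections of $N\otimes L^{[2]}$ are the expressions $c(z,w)e_1-c(w,z)e_2$, where $c\in R_2\otimes V$ vanishes on the diagonal.

A section of $N_C^\vee(4)$ is an element $a\in R_3\otimes V$ vanishing doubly on the diagonal. The local generators show that $a(z,w)e_1^2-a(w,z)e_2^2$ is a section of $N\otimes\Sym^2L^{[2]}$. By \eqref{onto} there are $v_j\in V$ and $c_j$ as above such that
\[ \sum v_j(z)c_j(z,w)=a(z,w),\qquad \sum v_j(w)c_j(z,w)=\sum v_j(z)c_j(w,z). \]
Consider
\[ \Psi(z;w,w')=\sum\big(v_j(w)c_j(z,w')+v_j(w')c_j(z,w)\big)\in R_2\otimes\Sym^2V. \]
Its image in $R_2\otimes R_2$ is symmetric, so it lifts to some $G\in\Sym^2(\Sym^2V)$. We have $G(z,z;z,w)=a(z,w)$. Thus the quartic defined by $G$ contains $C$ and has differential $4a$ along $C$. This shows that $H^0(\cI_C(4))\to H^0(N_C^\vee(4))$ is surjective, and so $H^1(\cI_C^2(4))=0$.
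\end{proof}

Next we compute $\mu$ on some singular Prym curves. Let $R\subseteq\PP^8$ be a rational normal curve and let $x_1,y_1,\ldots,x_{10},y_{10}\in\mathbb A^1\subseteq R$ be distinct points. Let $X$ be the union of $R$ and the ten secant lines $\ell_j=\langle x_j,y_j\rangle$. It is a quasistable curve of genus $10$. We have $\OO_X(1)=\omega_X\otimes\eta$, where $\eta$ has degree $-10$ on $R$ and degree $1$ on each line, so $[X,\eta]\in\rr_{10}$.

Let $W$ be the space of polynomials of degree at most $5$. We view $\bigwedge^2W$ as a space of antisymmetric polynomials in two variables and put
\[ U=\Big\{u\in\bigwedge\nolimits^2W \ \Big| \ u(x_j,y_j)=0 \ \text{ for } 1\leq j\leq10\Big\}. \]
The following reduction is in the spirit of the description of syzygies of rational curves by Koszul modules, see \cite{Far26b}.

\begin{prop}\label{rational}
Assume $\dim U=5$. Then $\dim I_2(X)=18$ and $h^0(\cI_X^2(4))\leq171$. Moreover,
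\[ \ker\big(\Sym^2I_2(X)\to\Sym^4V\big)\cong\ker\Big(\Sym^2U\to\bigwedge\nolimits^4W\Big), \]
and this also holds for first order deformations of the points $x_j,y_j$.
\end{prop}

\begin{proof}
The $28$-dimensional space $I_2(R)$ consists of the symmetric polynomials $Q(z,w)$ of degree at most $8$ in each variable that vanish for $z=w$. Such a quadric contains $\ell_j$ if and only if $Q(x_j,y_j)=0$. These ten conditions are already independent on $(z-w)\bigwedge^2W$, so $\dim I_2(X)=18$.

An element $G(z_1,z_2;z_3,z_4)$ of $\Sym^2I_2(R)$ defines the zero quartic exactly when
\[ G(z_1,z_2;z_3,z_4)+G(z_1,z_3;z_2,z_4)+G(z_1,z_4;z_2,z_3)=0. \]
Setting $z_3=z_1$ shows that such a $G$ vanishes on every diagonal. Hence $G=D\cdot P$, where $D=\prod_{a<b}(z_a-z_b)$ and $P\in\Sym^2(\bigwedge^2W)$. The identity says that $P$ maps to zero in $\bigwedge^4W$, and conversely every such $P$ gives a relation. So the relations form a space of dimension $120-15=105$. Furthermore, $G$ lies in $\Sym^2I_2(X)$ if and only if $G(x_j,y_j;\cdot,\cdot)=0$ for all $j$, that is, if and only if $P\in\Sym^2U$. This proves the isomorphism, and the same argument works over the dual numbers.

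The syzygies of $R$ are linear, so the kernel of $I_2(R)\otimes\OO_R(2)\to N_R^\vee(4)$ is a quotient of a sum of copies of $\OO_R(1)$. It follows that $H^1(\cI_R^2(4))=0$. Since $N_R^\vee\cong\OO_{\PP^1}(-10)^{\oplus7}$, we get
\[ h^0(\cI_R^2(4))=495-33-161=301=406-105. \]
Thus every section of $\cI_X^2(4)$ is defined by some $G\in\Sym^2I_2(R)$.

As this quartic is singular along $\ell_j$, so is the quadric $G(x_j,y_j;\cdot,\cdot)$. Therefore
\[ G(x_j,y_j;z,w)=D(x_j,y_j,z,w)P_j(z,w)\quad\text{with } P_j\in\bigwedge\nolimits^2W. \]
The symmetry of $G$ imposes the $45$ independent conditions $P_j(x_l,y_l)=P_l(x_j,y_j)$. The $P_j$ determine $G$ modulo $\Sym^2I_2(X)$. Hence these $G$ form a space of dimension at most $171+150-45$. It contains the $105$-dimensional space of relations, and the bound follows.
\end{proof}

\begin{prop}\label{simple}
The open set $\cU$ meets both $\cR_{10}$ and the boundary divisor of $\cJ$. The restriction of $\det\mu$ to $\cU\cap\cR_{10}$ is not identically zero, and it has a simple zero.
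\end{prop}

\begin{proof}
Let $\zeta$ be a primitive fifth root of unity. We choose as pairs $(x_j,y_j)$
\[ (\zeta^j\epsilon,\ \tau\zeta^j\epsilon)\quad\text{and}\quad(\zeta^j/\epsilon,\ \tau'\zeta^j/\epsilon),\qquad 1\leq j\leq 5. \]
For $u\in\bigwedge^2W$ write $u(z,\tau z)=\sum_{n=1}^9c_nz^n$ and $u(z,\tau'z)=\sum_{n=1}^9c'_nz^n$. The equations of $U$ are
\[ c_5=c_5'=0,\qquad c_n+\epsilon^5c_{n+5}=c'_{n+5}+\epsilon^5c'_n=0\quad(1\leq n\leq4). \]
Put $t=1+\tau+\tau^{-1}$ and $p=1-t$, and define $t',p'$ likewise. If $\tau,\tau'\neq\pm1$ and $t\neq t'$, the ten equations remain independent at $\epsilon=0$. Writing $[ab\cdots]$ for $z^a\wedge z^b\wedge\cdots$, their solution space at $\epsilon=0$ has the basis
\begin{gather*}
u_3=[03]-t[12],\qquad u_4=[04]+p[13],\qquad u_5=[05]+b[14]+c[23],\\
u_6=[15]+p'[24],\qquad u_7=[25]-t'[34],
\end{gather*}
where $b=1-t-t'$ and $c=1+tt'$. The map $\Sym^2U\to\bigwedge^4W$ is now graded. In degrees $6$ to $10$ it is given by
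\begin{align*}
u_3^2&=-2t[0123], & u_3u_4&=-t[0124],\\
u_3u_5&=-t[0125]-b[0134], & u_4^2&=2p[0134],\\
u_3u_6&=-[0135]-p'[0234], & u_4u_5&=p[0135]+c[0234],\\
u_3u_7&=-[0235]+tt'[1234], & u_4u_6&=-[0145]-pp'[1234],\\
u_5^2&=2\big(b[0145]+c[0235]+bc[1234]\big).
\end{align*}
Up to non-zero constants, the five blocks have determinants
\[ t,\qquad t,\qquad tp,\qquad t+t',\qquad pp'(tt'+t+t'). \]
The blocks of degrees $11$ to $14$ are obtained from the first four by exchanging $t$ and $t'$. So the determinant is a non-zero multiple of
\[ (tt')^3(1-t)^2(1-t')^2(t+t')^2(tt'+t+t'). \]
It has a simple zero at a general point of the curve $tt'+t+t'=0$. This zero persists for small $\epsilon\neq0$, where the twenty points are distinct. Let $X$ be the corresponding curve.

Consider an integral curve $C\subseteq\PP^8$ that is a small deformation of $X$. By Proposition \ref{rational} and semicontinuity, $C$ is quadratically normal. Being non-special, it is projectively normal. Moreover $h^0(\cI_C^2(4))\leq171$, so \eqref{chi} shows that $C$ gives a point of $\cU$. Smoothing the Prym curve $[X,\eta]$, or smoothing all nodes of $X$ but one and extending $\OO_X(1)$, proves the first claim.

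It also follows that $\mu$ is a map of vector bundles of rank $171$ on the whole local deformation space of $[X,\eta]$. By Proposition \ref{rational}, its kernel at $X$ is one-dimensional and fails to extend along some first order deformation of the points $x_j,y_j$. Hence $\det\mu$ has non-zero derivative in this direction. Its zero scheme is therefore smooth at $[X,\eta]$. It is not a boundary divisor, since the direction is tangent to all branches of the boundary.
\end{proof}

\textbf{Proof of Theorem \ref{divisor}:} By Propositions \ref{vanishing} and \ref{simple}, the complement of $\cU$ has codimension at least two, and $\DD$ is a divisor not containing $\cR_{10}$. We compute its class on $\cU$.

Put $\kappa=12\lambda-\delta$. The source and the target of $\mu$ have the same rank and the same weight in $\eta$. We may therefore twist $\eta$ by a rational class from the base and assume $u_*(c_1(\eta)c_1(\omega_u))=0$. Grothendieck--Riemann--Roch then gives
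\[ c_1\big(Ru_*(\omega_u^a\otimes\eta^b)\big)=\lambda+\binom a2\kappa-b^2\theta. \]
In particular $c_1(V)=\lambda-\theta$ and $c_1(I_2)=10c_1(V)-c_1(R_2)=9\lambda-\kappa-6\theta$. Hence
\[ c_1(\Sym^2I_2)=19c_1(I_2)=171\lambda-19\kappa-114\theta. \]
By the Euler and conormal sequences, the target of $\mu$ has the $K$-theory class
\[ \Sym^4V-V\otimes R_3+Ru_*(\Omega_u\otimes L^4). \]
The quotient $\omega_u/\Omega_u$ has length one at a node. So the first Chern class of the target is
\begin{multline*}
220(\lambda-\theta)-45(\lambda-\theta)-9(\lambda+3\kappa-9\theta)+(\lambda+10\kappa-16\theta-\delta)\\
=167\lambda-17\kappa-110\theta-\delta.
\end{multline*}
The difference is $2\kappa-4\lambda-\delta+4\theta=20\lambda-3\delta+4\theta$. \hfill $\square$

\medskip

On the generic Jacobian, $\OO(\DD)$ and $\mathcal T^2$ differ by a torsion point, which is trivial by monodromy. Thus $\OO(\DD)$ is the product of $\mathcal T^2$ and a line bundle from $\cM$. Its sections are families of theta functions of order four.

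\section{The divisor $\DD$ along the $K3$ locus}

Let $(S,H)$ be a very general polarized $K3$ surface with $H^2=18$. All curves in $|H|$ are integral, and their compactified Jacobians form a smooth projective hyperk\"ahler variety $M$ of dimension $20$. It is the moduli space of sheaves on $S$ with Mukai vector $v=(0,H,-9)$.

The curves of geometric genus at most $7$ form a locus of codimension at least three in $|H|$. We mark its complement, and preimages of its complement, by a superscript $\circ$. We get a map $j\colon M^\circ\to\cJ$. If $h$ is the hyperplane class of $|H|$, then $j^*\lambda=11h$ and $j^*\delta=78h$.

Let $E$ be the stable bundle on $S$ with Mukai vector $(2,H,5)$. It has $c_2(E)=6$. Its restriction to a smooth $C\in|H|$ is semistable. Indeed, if $E_{|C}$ had a quotient line bundle $Q$ of degree at most $8$, the kernel of $E\to Q$ would have $c_1=0$ and $c_2=\deg Q-12<0$. By Bogomolov's inequality it would contain a positive multiple of $H$, contradicting the stability of $E$.

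By \cite{Ray}, the condition $H^0(E\otimes\eta)\neq0$ therefore defines a divisor on $M$, which cuts each smooth fiber in a member of $|2\Theta|$. We denote its class by $e$. Since $\chi(E(-H))=7$, Grothendieck--Riemann--Roch gives $e=2\theta-7h$. Thus
\begin{equation}\label{restrict}
j^*[\DD]=2e,\qquad j^*[\cK]=-h.
\end{equation}

The isometry $H^2(M,\mathbb Z)\cong v^\perp$ of \cite{Yos} takes $e$ and $h$, up to sign, to $(2,-H,5)$ and $(0,0,1)$. Hence $\Pic(M)=\mathbb Ze\oplus\mathbb Zh$, with Beauville--Bogomolov form
\[ (e,e)=-2,\qquad(e,h)=2,\qquad(h,h)=0. \]
It follows that our divisor has exactly one component $\Theta_0$ dominating $|H|$. This component has multiplicity one and class $e-nh$ for some $n\geq0$.

Let $\sigma$ be the symplectic form of $M$. The pairing of two divisor classes is a positive multiple of the integral of their product against $(\sigma\bar\sigma)^9$, and this form has non-negative integral on effective cycles. So we have:
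\begin{quote}
$(\ast)$ A line bundle $\mathcal L$ on $M$ with $(\mathcal L,\Theta_0)<0$ has no non-zero section on the normalization of $\Theta_0$.
\end{quote}

\begin{prop}\label{first}
Let $s$ be a section of $\OO(\DD)$ and let $C\in|H|$ be general. The restriction of $s$ to $J(C)$ is a scalar multiple of $a^2$, where $a\in H^0(\OO(2\Theta))$ defines the reduced divisor $\Theta_0\cap J(C)$.
\end{prop}

\begin{proof}
The section $j^*s$ extends to $M$. We have $(2e,\Theta_0)=-4-4n$ and $(2e-\Theta_0,\Theta_0)=-2$. Applying $(\ast)$ twice shows that $j^*s$ vanishes doubly along $\Theta_0$.
\end{proof}

\begin{prop}\label{vertical}
There is no prime divisor $Y\subseteq\cM_{10}$ whose whole preimage in $\cR_{10}$ is contained in $\DD$.
\end{prop}

\begin{proof}
A Lefschetz pencil in $|H|$ shows that a prime divisor of $\cM$ other than $\cK$, of class $a\lambda-b\delta$, satisfies $11a\geq78b$. Since $[\cK]=7\lambda-\delta$, every effective class satisfies $a\geq7b$. Complete curves in $\cM_{10}$ show that $a\geq0$, with strict inequality if the divisor meets $\cM_{10}$.

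We restrict $\DD$ to $\rr_{10}$, push it forward and divide by the degree. This gives an effective divisor $Z$ on $\cM$ with
\[ [Z]=20\lambda-(3-\nu)\delta,\qquad\nu=\frac{2^{18}}{2^{20}-1}<\frac27. \]
If $Y$ is as in the statement, then $Z-\overline Y$ is effective.

Assume first that $\overline Y\neq\cK$. Its class $a\lambda-b\delta$ has integer coefficients, so $a\geq7b+1$. On the other hand $20-a\geq7(3-\nu-b)$, which gives $a<7b+1$. This is a contradiction.

Assume now that $\overline Y=\cK$. The theta group acts irreducibly on $H^0(\OO(2\Theta))$, and $|2\Theta|$ has no base points. Hence no non-zero section vanishes on all of $J(C)[2]$. Nor can a section be non-zero at the origin alone among these points, since its $2^{20}$ translates would be linearly independent. By Proposition \ref{first}, $\det\mu$ therefore vanishes identically over $\cK$.

Let $r>0$ be the generic corank of $\mu$ over $\cK$. Let $\alpha\in\mathrm{Br}(M)$ be the obstruction to the existence of a universal sheaf. Its order is the greatest common divisor of the pairings of $v$ with algebraic Mukai vectors \cite{MM}, which is $9$. At the generic point of $M$, the kernel of $\mu$ is an $\alpha^4$-twisted vector space of dimension $r$. Since $\mathrm{Br}(M)$ injects into $\mathrm{Br}(\mathbb C(M))$, we get $\alpha^{4r}=1$, so $r\geq9$. Then $\det\mu$ vanishes to order at least $9$ over $\cK$, and $Z-9\cK$ is effective. This is impossible, as its $\lambda$-coefficient is negative.
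\end{proof}

\textbf{Proof of Theorem \ref{square}:} We first show that $dk$ vanishes nowhere on $|H|^\circ$. Let $\cC\subseteq S\times|H|$ be the universal curve. The cotangent space of $\cM$ at $C$ is $H^0(\Omega_C\otimes\omega_C)$, and $\omega_{\cC/|H|}=\OO(H+h)$. By \eqref{restrict}, $dk$ is a section over $\cC^\circ$ of the last term of the exact sequence
\[ 0\to\OO_{\cC}(-h)\to\Omega_S(H)_{|\cC}\to\Omega_{\cC/|H|}(H)\to0. \]
This section is non-zero because $\cK$ is reduced. Now $\cC$ is a $\PP^9$-bundle over $S$, and $\cC\setminus\cC^\circ$ has codimension at least three. Hence $H^1(\cC^\circ,\OO(-h))=0$, and $dk$ comes from a non-zero form $\varphi\in H^0(S,\Omega_S(H))$.

Suppose that $dk$ vanishes at the curve $C=\{F=0\}$. Then $\varphi_{|C}=c\,dF$ for a constant $c$. The coboundary of $dF$ in $H^1(\Omega_S)$ is $c_1(H)\neq0$, so $c=0$. Thus $\varphi/F\in H^0(\Omega_S)=0$, a contradiction.

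Since $M^\circ$ is smooth, the maps $|H|^\circ\to\cM$ and $\cJ\to\cM$ are transverse. As $dk$ kills the tangent vectors of $|H|^\circ$, it also vanishes nowhere as a section of $j^*\Omega_{\cJ}(-h)$.

By Proposition \ref{first}, near a general point of $\cK$ we can write
\[ s=a^2+ks_1, \]
where $a$ is a holomorphic family of second order theta functions with reduced zero divisors. Along $\{a=k=0\}$ we have $ds=s_1\,dk$. So the sections $ds$ and $dk$ are proportional along $\Theta_0^\circ$. As $dk$ has no zeros, their ratio is a regular section of $\OO(2e+h)$ on $\Theta_0^\circ$. It extends to the normalization of $\Theta_0$, since $\Theta_0\setminus\Theta_0^\circ$ has codimension at least two in $\Theta_0$. But
\[ (2e+h,\Theta_0)=-2-4n<0, \]
so the ratio vanishes by $(\ast)$.

Hence $s_1$ vanishes along $\{a=k=0\}$. This means that $s_1\equiv2ab\pmod k$ for a family $b$ of second order theta functions. We take $f=a+kb$. \hfill $\square$

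\section{The geometry of $\rr'_{10,2}$}

Inversion on $\cJ$ lifts to $\mathcal T$ in such a way that all second order theta functions are even. From now on, $s$ denotes the even part of the section of $\OO(\DD)$ defining $\DD$. It agrees with this section at the points of order two, and also over $\cK$ by Proposition \ref{first}. So Propositions \ref{simple} and \ref{vertical} and Theorem \ref{square} all apply to $s$.

The fibers of $u\colon\cC^{\mathrm{sm}}\to\Sigma$ are integral. By \eqref{abel}, there is a line bundle $\mathcal N$ on $\Sigma$ with
\[ \beta^*\OO(\DD)\cong\omega_u^2(6x-2y)\otimes u^*\mathcal N. \]
Restricting to the section $x$ gives $c_1(\mathcal N)=i^*[\DD]+4K_x+2\Delta$. Thus $q=\beta^*s$ is a family of quadratic differentials with values in $\mathcal N$. In a local coordinate $z$ centered at $x$ we write
\[ q=(q_0+q_1z+q_2z^2+\cdots)\frac{dz^2}{z^6},\qquad A=4q_0q_2-q_1^2. \]
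Where $q_0\neq0$ we have
\begin{equation}\label{residue}
A=8q_0^{3/2}\Res_x\sqrt q.
\end{equation}
The residue and $q_0^{1/2}dz^{-2}$ do not depend on the coordinate. Hence $A\,dz^{-6}$ is a global section of a line bundle on $\Sigma$ of class
\begin{equation}\label{classA}
2c_1(\mathcal N)-6K_x=2i^*[\DD]+2K_x+4\Delta.
\end{equation}

\begin{prop}\label{orders}
The section $A$ is not identically zero. It vanishes to order at least $2$ over $\cK$ and to order at least $6$ along $\Delta$.
\end{prop}

\begin{proof}
Suppose that $A=0$. Then $q_1$ vanishes wherever $q_0$ does. Away from $\Delta$, the coefficient $q_0$ is a local equation for the zeros of $i^*s$. At such a zero, $q_1$ is, up to a unit, the derivative of $s$ along the Abel curve $\beta$ at $x$. Since $\eta^{\otimes2}\cong\OO_C(y-x)$, moving $x$ on $\Sigma_C$ moves $\eta$ in this same direction. Therefore $\partial_x(i^*s)$ vanishes on the zeros of $i^*s$ away from $\Delta$. As $s$ is even, the symmetry $(x,y,\eta)\mapsto(y,x,\eta^{-1})$ gives the same for $\partial_y(i^*s)$.

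By Proposition \ref{simple}, the zero scheme of $i^*s$ is smooth and transverse to $\Delta$ at some point $(C,x,x,\eta)$ with $C$ smooth. We have just seen that it is tangent to $\partial_x$ and $\partial_y$ near this point. The surfaces $\Sigma_C$ are irreducible, so it contains $\Sigma_C$ for all $C$ in a prime divisor $Y\subseteq\cM_{10}$. In particular $s$ vanishes at all points of order two over $Y$. This contradicts Proposition \ref{vertical}.

If $f$ is a second order theta function, then $\beta^*f$ is a differential whose only pole is $x$, by \eqref{abel}. Its residue vanishes. By \eqref{residue}, the expression $A$ is zero when $s$ is replaced by $f^2$. Since $A$ is a polynomial in the coefficients of $q$, Theorem \ref{square} shows that it is divisible by $k^2$.

For the last claim, we fix a smooth curve $C$, a point $x\in C$ and $\eta_0\in J(C)[2]$. We use a coordinate $z$ centered at $x$, and take $\eta=\eta_0+\frac12(y-x)$ with $y$ small. We show that $A=O(y^6)$ for every even section $s$ of $\OO(4\Theta)$. By continuity we may assume $s(\eta_0)\neq0$.

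Choose $f\in H^0(\OO(2\Theta))$ with $f(\eta_0)\neq0$. Near $\eta_0$ we have $s=f^2g^2$, where $g(\eta_0+w)$ is an even holomorphic function of $w$. Along the Abel curve,
\[ w=\Big(z+\frac y2\Big)v_1+\Big(z^2+\frac{y^2}2\Big)v_2+\cdots \]
for some vectors $v_1,v_2$. Up to terms of order at least four in $(y,z)$, we get
\[ g=g_0+g_1\Big(z+\frac y2\Big)^2+g_2\Big(z+\frac y2\Big)\Big(z^2+\frac{y^2}2\Big). \]
Let $\rho(G)=G'(0)-\frac y2G''(0)$, with derivatives taken in $z$. This is the residue of $G\cdot(z-y)dz/z^3$. It annihilates the three terms above, so $\rho(g)=O(y^3)$. We also have $g'(0)=O(y)$.

Write $\beta^*f=F\cdot(z-y)dz/z^3$. Then $\rho(F)=0$, and in particular $F'(0)=O(y)$. Consequently
\[ \Res_x\sqrt q=\rho(Fg)=g(0)\rho(F)+F(0)\rho(g)-yF'(0)g'(0)=O(y^3). \]
Since $q_0=O(y^2)$, the claim follows from \eqref{residue}.
\end{proof}

The boundary divisors outside $\Sigma$ impose no further conditions.

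\begin{prop}\label{boundary}
A non-zero $m$-canonical form on $\Sigma$ vanishes to order at least $m$ along every boundary divisor of the stack $\rr'_{10,2}$ lying outside $\Sigma$.
\end{prop}

\begin{proof}
A general point of such a divisor $\Gamma$ has a separating node, and one side of this node has genus $\gamma$ with $1\leq\gamma\leq5$. Let $r\leq2$ be the number of marked points on this side.

We vary this side in a Lefschetz pencil on a rational surface, placing the node and the $r$ marked points at base points. For $\gamma=1,\ldots,5$ we use, respectively, plane cubics, curves of type $(2,3)$ on $\PP^1\times\PP^1$, plane quartics, curves of type $(3,3)$, and quadric sections of a quartic del Pezzo surface. The resulting curve $B\to\mm_{10,2}$ passes through a general point of $\pi(\Gamma)$. It satisfies
\[ B\cdot\lambda=\gamma,\qquad B\cdot(\psi_1+\psi_2)=r,\qquad B\cdot\pi(\Gamma)=-1, \]
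and $n=B\cdot\delta_0$ equals $12,20,27,34,40$ respectively. It meets no other boundary divisor.

Let $\widetilde B$ be the full preimage of $B$ in $\Gamma$, of degree $d$ over $B$. Counting ramified limits of square roots gives $\widetilde B\cdot\delta_0^{\mathrm{ram}}=\nu dn$. Here $\nu=\frac14$ if $r>0$. If $r=0$, then $\nu=0$ or $\nu=2^{2\gamma-2}/(2^{2\gamma}-1)$, according to whether the square root is trivial on this side or not. In all cases
\[ \frac1d\,\widetilde B\cdot K_{\rr'_{10,2}}=13\gamma+r+2-(2-\nu)n\leq-1. \]

Let $c$ be the order of the form along $\Gamma$. The other components of its divisor that meet $\widetilde B$ occur with positive coefficients and contain no component of $\widetilde B$. Since $\widetilde B\cdot\Gamma=-d$, we get $-cd\leq-md$.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} By Proposition \ref{orders}, the divisor
\[ \mathfrak A_x=\mathrm{div}(A)-2\cK-6\Delta \]
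on $\Sigma$ is effective. Theorem \ref{divisor} and \eqref{pulltheta} give
\[ i^*[\DD]=20\lambda-3\delta+\delta_0^{\mathrm{ram}}+\tfrac12(K_x+K_y)+\Delta. \]
Together with \eqref{classA}, this yields
\[ [\mathfrak A_x]=26\lambda-4\delta+2\delta_0^{\mathrm{ram}}+3K_x+K_y. \]
Let $\mathfrak A_y$ be the image of $\mathfrak A_x$ under the involution exchanging $x$ and $y$. Comparing with \eqref{canonical}, we find
\[ [\mathfrak A_x]+[\mathfrak A_y]=4K_\Sigma. \]
Hence $\Sigma$ carries a non-zero $m$-canonical form for some $m>0$.

By Proposition \ref{boundary}, this form extends to the stack $\rr'_{10,2}$. In codimension one, the map to the coarse space is ramified only along the divisors of unmarked elliptic tails, and there it has order two. The form vanishes to order at least $m$ along these divisors, so it descends to a holomorphic form on the smooth locus of the coarse space. We conclude by Theorem \ref{extension} below. \hfill $\square$

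\begin{rmk}\label{limits}
The double cover $\rr'_{10,2}\to\rr_{10,2}$ is ramified along $\Delta$. A power of our form descends to $\rr_{10,2}$, but it may have a pole where the two branch points collide. Removing the pole would require $A$ to vanish to order $8$ along $\Delta$, and we have proved only order $6$. For $\cR_{10}$, Theorem \ref{divisor} shows only that $K_{\rr_{10}}+\cK$ is effective over the locus of irreducible curves.
\end{rmk}

\section{The singularities of $\rr'_{10,2}$}

In this section $\rr'_{10,2}$ denotes the coarse moduli space.

\begin{trm}\label{extension}
Pluricanonical forms on the smooth locus of $\rr'_{10,2}$ extend holomorphically to any desingularisation.
\end{trm}

\begin{proof}
For $\rr_{10,2}$ this is \cite[Theorem 5.1]{Bud}, whose proof follows \cite{HM} and \cite[Section 6]{FL}. We check that labelling the branch points produces no new automorphisms violating the Reid--Tai inequality.

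Locally the two spaces are $\mathbb C^{29}_\tau/G$ and $\mathbb C^{29}_\tau/G'$, where $G'\subseteq G$ is the subgroup fixing $x$ and $y$. By \cite[Theorem 5.4]{Bud}, the only quasi-reflection of $G$ missing from $G'$ is the involution of a rational tail. For $\sigma\in G'$, let $\age(\sigma)$ and $\age'(\sigma)$ be the ages computed after dividing by the quasi-reflections of $G$ and of $G'$. They can differ only if the curve has a rational tail, and then only in the summand belonging to the node of this tail.

Suppose that there is a rational tail and that $0<\age'(\sigma)<1$. After deforming, we may assume that the pair is singularity reduced in the sense of \cite[Definition 5.6]{Bud}. The estimates behind \cite[Propositions 5.7 and 5.8]{Bud} use only permuted nodes and deformations of components, so they apply to $\age'$. Thus $\sigma$ fixes all nodes and components, and each component belongs to the list of \cite[Proposition 5.8]{Bud}. As the genus is $10$, the component meeting the rational tail is either an identity component or an elliptic ladder.

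An elliptic ladder of order $n=2,3,4$ contributes at least $1-\frac1n$ to $\age'(\sigma)$. Its second node is separating. It is not exceptional, since both branch points lie on the same side of it, and it is not the node of an elliptic tail. If the component beyond it is an identity component, this node contributes at least $\frac1n$. Otherwise that component is another ladder and contributes at least $\frac12$. In both cases $\age'(\sigma)\geq1$, a contradiction.

So $\sigma$ is the identity on the component meeting the rational tail. It is also the identity on the tail, where it fixes three points. The node of the tail then contributes to neither age, and $\age(\sigma)=\age'(\sigma)$.

The automorphisms violating the Reid--Tai inequality are therefore those found in the proof of \cite[Theorem 5.5]{Bud}. They come from an unmarked elliptic tail of $j$-invariant $0$ on which the square root is trivial. As in \cite{Bud}, pluricanonical forms extend over this locus by the argument of \cite[pp. 41--44]{HM}, which varies only the elliptic tail and does not involve the labels.
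\end{proof}

\end{document}
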